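# A maximum principle proof of the convergence theorem for pinched submanifolds of the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Baker–Nguyen theorem on mean curvature flow of quadratically pinched submanifolds of the sphere, in every dimension and codimension and with the same non-strict hypothesis. One application of the scalar weak maximum principle gives the improvement of pinching, the gradient estimate and exponential decay in time together. No integral estimates, blow-up sequences or rigidity theorems are used.

## 1. Introduction

Let $\Sigma^n$ be closed and connected, with $n\ge2$. Let $F:\Sigma\times[0,T)\to\mathbb S^{n+k}\subset\mathbb R^{n+k+1}$ be the maximal solution of mean curvature flow, $\partial_tF=H$, starting from a smooth immersion $F_0$. By scaling, we take the ambient curvature to be $1$. Write $g$ for the induced metric, $A$ for the second fundamental form, $H=\operatorname{tr}A$, and $\mathring A=A-\frac1n gH$.

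**Theorem.** *Suppose that $F_0$ satisfies*
$$
|A|^2\le\begin{cases}\frac{4}{3n}|H|^2+\frac n2,& n=2,3,\\[3pt] \frac1{n-1}|H|^2+2,& n\ge4.\end{cases}\tag{1}
$$
*Then there are $\sigma\in(0,1)$ and $C<\infty$, depending only on $F_0$, such that*
$$
|\mathring A|^2+\frac{|\nabla A|^2}{1+|H|^2}\le Ce^{-\sigma t}(1+|H|^2)^{1-\sigma}\quad\text{on }\Sigma\times[0,T).\tag{2}
$$
*Moreover, one of the following holds.*

1. *$T<\infty$ and $F(\cdot,t)$ converges uniformly to a point $q$. The point is round: $(F-q)/\sqrt{2n(T-t)}$ converges smoothly to an embedding onto a round unit $n$-sphere.*
2. *$T=\infty$ and $F(\cdot,t)$ converges smoothly to an embedding onto a totally geodesic $n$-sphere.*

This contains the main theorem of Baker and Nguyen [BN, Theorem 1.1]. Their two further theorems, on surfaces in $\mathbb S^4$, are separate results and are not discussed here.

### Previous results and proofs

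Huisken proved convergence for convex Euclidean hypersurfaces [H1] and for pinched hypersurfaces of the sphere [H2]. Andrews and Baker [AB] treated arbitrary codimension in Euclidean space. Baker [B] proved the dichotomy above with $2(n-1)/3$ in place of $n/2$, and Baker and Nguyen [BN] reached (1). Weaker, nonlinear pinching conditions are known to suffice for $n\ge6$ (Lei–Xu [LX]) and $n\ge7$ (Pu [P]). We do not reprove these extensions.

The central difficulty is to show that pinching improves. There are two established methods.

* **Integral estimates** [H1, H2, AB, B, LX, P]. Simons' identity is integrated to obtain a Poincaré-type inequality and $L^p$ bounds. The Michael–Simon inequality and Stampacchia iteration turn these into a pointwise bound. A separate gradient estimate follows.
* **Blow-up** [BN]. One proves pointwise derivative estimates, extracts a limit of rescaled flows, and identifies it by the strong maximum principle and a classification theorem. Vogiatzi [V] uses blow-up for finite-time singularities, and the maximum principle for infinite time, when $n\ge8$. The recent Euclidean results [C, NV] also use blow-up limits.

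### What is new

The contribution is the proof. We obtain (2) by applying the maximum principle to the single function
$$
P=\frac{|\nabla A|^2}{\varphi}+N|\mathring A|^2,
$$
where $\varphi$ is the right side of (1) minus the left side and $N$ is a large constant. The key is the pointwise inequality
$$
\varphi\,|\mathring A|\le C|\nabla^2A|.
$$
It makes the Hessian term in the evolution of the first summand of $P$ damp the second summand. The gradient term in the evolution of the second summand damps the first. This replaces both the integral and the blow-up arguments, and no separate gradient estimate is needed. The algebra is also lighter, since neither the Li–Li matrix inequality nor Okumura-type cubic inequalities are used.

Several ingredients are borrowed. Functions of the same shape as $P$ occur in the gradient estimates of Hamilton [Ha] and Huisken [H1], where improved pinching is an input. Dividing $|\nabla A|^2$ by a pinching quantity is a device of Huisken and Sinestrari [HS], also used in [BN]. Using Simons' identity for coercivity, in integrated form, is Huisken's idea [H1]. The adapted normal frame is from [AB], and the use of the Bonnet–Myers argument is from [Ha]. I have not found the combination above in the literature.

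## 2. Standard facts and notation

Put $L=\partial_t-\Delta$ and $B=\langle A,H\rangle$, a real symmetric 2-tensor. Let $A_\alpha$ be the components of $A$ in an orthonormal normal frame $\nu_\alpha$, and put
$$
R=\sum_{\alpha,\gamma}\big(\langle A_\alpha,A_\gamma\rangle^2+|[A_\alpha,A_\gamma]|^2\big).
$$
We use the following general facts, none of which involves pinching; see [AB, B].

**(F1) Existence.** The maximal smooth solution exists and is unique. If $T<\infty$, then $|A|$ is unbounded.

**(F2) Evolution equations.** We have $\partial_tg=-2B$, $\ \nabla_tH=\Delta H+\sum B_{ij}A_{ij}+nH$, and
$$
\begin{aligned}
L|H|^2&=-2|\nabla H|^2+2|B|^2+2n|H|^2,\\
L|A|^2&=-2|\nabla A|^2+2R+4|H|^2-2n|A|^2,\\
L|\nabla A|^2&\le-2|\nabla^2A|^2+C(1+|A|^2)|\nabla A|^2.
\end{aligned}
$$

**(F3) Consequences of the Codazzi equation.** We have $|\nabla H|^2\le\frac{n+2}3|\nabla A|^2$, and hence $|\nabla\mathring A|^2\ge\frac13|\nabla A|^2$. We also have Simons' identity
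$$
\langle\Delta A-\nabla^2H,\mathring A\rangle=\sum_\alpha\operatorname{tr}(BA_\alpha^2)-R+n|\mathring A|^2.
$$

**(F4) Higher derivatives.** If $0<r\le1$ and $|A|\le\Lambda/r$ on $\Sigma\times[t-r^2,t]$, then $|\nabla^jA|\le C(n,k,j,\Lambda)\,r^{-j-1}$ at time $t$. This is needed only for smooth convergence, in Section 6.

Below, $C$ and $c$ denote positive constants that depend only on $F_0$ and may change from line to line. Set
$$
\lambda=\max\{3,n-1\},\qquad \beta=\frac{2n}{\lambda+1}=\min\Big\{\frac n2,2\Big\},
$$
$$
x=|\mathring A|^2,\qquad p=\frac{|H|^2}{n},\qquad W=\frac p\lambda+\beta,\qquad \varphi=W-x.
$$
In every dimension, (1) says exactly that $\varphi\ge0$.

At a given point choose the normal frame so that $H=|H|\nu_1$, with $\nu_1$ arbitrary if $H=0$. This frame is never differentiated. Put
$$
a=|\mathring A_1|^2,\qquad b=x-a,\qquad Q=\sum_{\alpha,\gamma}\big(\langle\mathring A_\alpha,\mathring A_\gamma\rangle^2+|[\mathring A_\alpha,\mathring A_\gamma]|^2\big).
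$$
Then $B=pg+\mathring B$ with $\mathring B=|H|\mathring A_1$. Also $|B|^2=np(a+p)$ and $R=Q+2ap+p^2$. So (F2) gives
$$
Lp=-\tfrac2n|\nabla H|^2+2p(a+p+n),\qquad Lx=-2|\nabla\mathring A|^2+2(Q+ap-nx).\tag{3}
$$

We need one classical matrix estimate (cf. [CdCK]). For symmetric matrices $X=\operatorname{diag}(\xi_i)$ and $Y$,
$$
\langle X,Y\rangle^2+|[X,Y]|^2=\Big(\sum_i\xi_iY_{ii}\Big)^2+\sum_{i\ne j}(\xi_i-\xi_j)^2Y_{ij}^2\le2|X|^2|Y|^2.
$$
Applying this to the terms of $Q$ with $\alpha\neq\gamma$ gives
$$
Q\le2x^2-\sum_\alpha|\mathring A_\alpha|^4\le2x^2-a^2.\tag{4}
$$
The last inequality is strict if $b>0$.

## 3. Pinching is preserved

Define
$$
\rho=\frac{p(a+p+n)}{\lambda W}=\Big(1-\frac\beta W\Big)(a+p+n).
$$
This function is smooth, because $pa=|\mathring B|^2/n$. It satisfies $0\le\rho\le|A|^2+n$, and $LW\le2\rho W$ by (3).

**Lemma 1.** *Where $\varphi\ge0$, we have $Q+ap-nx\le\rho x$. The inequality is strict where $\varphi=0$.*

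*Proof.* Put $s=x/W\in[0,1]$ and $\rho_0=a+p-n$. Since $\lambda\ge3$, we have $3x=3sW\le p+3s\beta$. So (4) gives
$$
Q+ap-nx-\rho_0x=Q-ax-bp\le b(3x-p-b)\le3s\beta b-b^2.
$$
Next, $2n=(\lambda+1)\beta$ and $p=\lambda(W-\beta)$ give
$$
(\rho-\rho_0)x=s\beta\,(W-a+\lambda\beta-n)\ge s\beta(b+\beta),
$$
because $W-a\ge b$ and $\lambda\beta-n=\frac{\lambda-1}2\beta\ge\beta$. Subtracting,
$$
\rho x-(Q+ap-nx)\ge s(\beta-b)^2+(1-s)b^2\ge0.
$$
Suppose $s=1$. If $b=0$, the middle expression is positive. If $b>0$, then (4) is strict. ∎

We have $\frac1n(1+\frac1\lambda)\frac{n+2}3\le\frac{4(n+2)}{9n}\le\frac89$. Hence (3), (F3) and Lemma 1 show that, wherever $\varphi\ge0$,
$$
Lx\le-\tfrac23|\nabla A|^2+2\rho x,\qquad L\varphi\ge\tfrac29|\nabla A|^2+2\rho\varphi,\tag{5}
$$
and that $L\varphi>0$ wherever $\varphi=0$.

Thus, if $\varphi(\cdot,t)\ge0$, then $\partial_t\varphi>0$ at every zero of $\varphi(\cdot,t)$. Since $\Sigma$ is compact, $\varphi>0$ for all small $t>0$, and there can be no first zero afterwards. Restarting the flow at a small positive time, which only affects the constant in (2), we may assume that $\varphi>0$ on $\Sigma\times[0,T)$.

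Choose $\varepsilon>0$ with $\varphi\ge\varepsilon W$ at $t=0$. Since $L(\varphi-\varepsilon W)\ge2\rho(\varphi-\varepsilon W)$, this inequality persists. As $|A|^2\le W+p$, we conclude that
$$
c(1+|A|^2)\le\varphi\le C(1+|H|^2).\tag{6}
$$
So $\varphi$, $1+|A|^2$ and $1+|H|^2$ are uniformly comparable.

## 4. Pinching improves

The first lemma is B.-Y. Chen's inequality [Ch]. We include its proof.

**Lemma 2.** *Every sectional curvature of $g$ is at least $\varphi/2$.*

*Proof.* In any orthonormal tangent frame, write $H$ as the sum of the $n-1$ vectors $A_{11}+A_{22},A_{33},\dots,A_{nn}$. By Cauchy–Schwarz,
$$
\frac{|H|^2}{n-1}\le|A_{11}+A_{22}|^2+\sum_{i\ge3}|A_{ii}|^2\le|A|^2+2\langle A_{11},A_{22}\rangle-2|A_{12}|^2.
$$
The Gauss equation now gives $2K_{12}\ge2+\frac{|H|^2}{n-1}-|A|^2=2+\frac p{n-1}-x\ge\varphi$. ∎

**Lemma 3.** *We have $\varphi|\mathring A|\le C|\nabla^2A|$.*

*Proof.* We first control $\mathring B$. The first-order terms cancel in a commutator, so
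$$
[\nabla_i,\nabla_j]B=\langle[\nabla_i,\nabla_j]A,H\rangle+\langle A,[\nabla_i,\nabla_j]H\rangle.
$$
The right side has norm at most $C|A||\nabla^2A|$. On the other hand, $B$ is real-valued, so its Ricci identity involves no normal curvature. In an orthonormal eigenframe of $B$, with eigenvalues $\mu_i$, it reads
$$
\big|([\nabla_i,\nabla_j]B)_{ij}\big|=K_{ij}\,|\mu_i-\mu_j|\qquad(i\ne j,\text{ no summation}).
$$
By Lemma 2, $\varphi|\mathring B|\le C|A||\nabla^2A|$. Multiplying by $|\mathring A|/\varphi$ and using (6), we get
$$
|\mathring A||\mathring B|\le C|\nabla^2A|.\tag{7}
$$

Now insert
$$
\sum_\alpha\operatorname{tr}(BA_\alpha^2)=p(x+p)+2ap+\sum_\alpha\operatorname{tr}(\mathring B\mathring A_\alpha^2)
$$
into Simons' identity. Since $Q\le2x^2$ and $p+n\ge2W$, we obtain
$$
\langle\Delta A-\nabla^2H,\mathring A\rangle=(p+n)x-Q+\sum_\alpha\operatorname{tr}(\mathring B\mathring A_\alpha^2)\ge(2\varphi-|\mathring B|)\,|\mathring A|^2.
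$$
Hence $2\varphi|\mathring A|\le C|\nabla^2A|+|\mathring A||\mathring B|$, and (7) finishes the proof. ∎

**Proof of estimate (2).** Put
$$
u=\frac{|\nabla A|^2}{\varphi},\qquad E=\nabla^2A-\frac{\nabla\varphi}\varphi\otimes\nabla A.
$$
The quotient rule gives
$$
Lu=\frac{L|\nabla A|^2}{\varphi}+\frac{4\langle\nabla^2A,\nabla\varphi\otimes\nabla A\rangle}{\varphi^2}-\frac{2|\nabla\varphi|^2|\nabla A|^2}{\varphi^3}-\frac u\varphi L\varphi.
$$
We use (F2), (5), (6) and $\rho\ge0$, and complete the square:
$$
Lu\le C_1|\nabla A|^2-\frac{2|E|^2}\varphi-\frac29u^2.
$$
Since $|\nabla\varphi|^2\le C|A|^2|\nabla A|^2\le C\varphi|\nabla A|^2$, Lemma 3 gives
$$
\varphi x\le \frac{C|\nabla^2A|^2}\varphi\le C\Big(\frac{|E|^2}\varphi+u^2\Big).
$$
Therefore, for some $c_1>0$,
$$
Lu\le C_1|\nabla A|^2-c_1\varphi x.\tag{8}
$$

Set $N=\frac32(C_1+1)$, $P=u+Nx$ and $\eta=\min\{1,c_1/N\}$. Add $N$ times the first inequality of (5) to (8), and recall that $|\nabla A|^2=\varphi u$. The result is
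$$
LP\le-\varphi u-c_1\varphi x+2\rho Nx\le(2\rho-\eta\varphi)P.
$$

By (6) we can choose $\sigma\in(0,1)$ with $\sigma(2\rho+1)\le\eta\varphi$ everywhere. Let $\psi=e^{-\sigma t}\varphi^{1-\sigma}$. Concavity of $z\mapsto z^{1-\sigma}$ and (5) give
$$
L\psi\ge\big(2(1-\sigma)\rho-\sigma\big)\psi\ge(2\rho-\eta\varphi)\psi.
$$
So $P$ is a subsolution, and $\psi$ a positive supersolution, of the same linear equation. Choose $C$ with $P\le C\psi$ at $t=0$. By the maximum principle on each compact time interval, $P\le C\psi$ on $\Sigma\times[0,T)$. In view of (6), this is (2). ∎

## 5. The two alternatives

Let $w(t)=1+\max_\Sigma|H(\cdot,t)|$.

**Lemma 4.** *At every time,*
$$
\operatorname{diam}(\Sigma,g)\le \frac Cw,\qquad\max|H|-\min|H|\le Ce^{-\sigma t/2}w^{1-\sigma},\qquad w\le C(1+\min|H|).
$$

*Proof.* By (2), $|H|$ is Lipschitz with constant $Ce^{-\sigma t/2}w^{2-\sigma}$. By Lemma 2 and (6), the sectional curvatures are at least $\kappa^2(1+|H|)^2$ for a constant $\kappa>0$.

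Consider the ball of radius $3\pi/(\kappa w)$ about a maximum point $y$ of $|H|$. If $w$ exceeds a fixed constant $w_0$, then $1+|H|\ge w-Cw^{1-\sigma}\ge w/2$ on this ball. The sectional curvatures there are then at least $(\kappa w/2)^2$. By the Bonnet–Myers argument, no geodesic from $y$ minimizes beyond length $2\pi/(\kappa w)$, so the diameter is at most $4\pi/(\kappa w)$. If $w\le w_0$, the diameter is at most $\pi/\kappa\le C/w$.

The second inequality follows from the first and the Lipschitz bound. It implies $w-Cw^{1-\sigma}\le1+\min|H|$, which gives the third. ∎

**The case $T<\infty$.** By (F1) and (6), $w$ is unbounded. So the diameter tends to zero along a sequence of times tending to $T$.

As a map into $\mathbb R^{n+k+1}$, $F$ satisfies $\Delta F=H-nF$, and hence $L(e^{-nt}F)=0$. The maximum principle, applied to linear functions of $e^{-nt}F$, shows that the convex hulls of $e^{-nt}F(\Sigma,t)$ decrease with $t$. These compact sets therefore shrink to a single point. Hence $F(\cdot,t)$ converges uniformly to a point $q\in\mathbb S^{n+k}$.

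**The case $T=\infty$.** By (2) and (3), for all large $t$,
$$
Lp\ge2p^2-Ce^{-\sigma t}(1+p^2)\ge p^2-C_2e^{-\sigma t}.
$$
So $v=p-\sigma^{-1}C_2e^{-\sigma t}$ satisfies $Lv\ge p^2$. If $\min v$ were positive at some large time, then $v$ would stay positive and satisfy $Lv\ge v^2$. It would then become infinite in finite time, which is impossible.

Hence $\min p\le Ce^{-\sigma t}$. Lemma 4 shows first that $w$ is bounded, and then that $\max|H|\le Ce^{-\sigma t/2}$. With (2), this gives
$$
|A|\le Ce^{-\sigma t/2}.\tag{9}
$$
Since $\partial_tF=H$, the maps $F(\cdot,t)$ converge uniformly.

## 6. Smooth convergence

What remains is routine, and we include it for completeness. We use three standard remarks. Here $D$ denotes the Levi-Civita derivative of tensors with values in a fixed Euclidean space.

**(a)** For a tensor $S$ on $\Sigma$, possibly with values in the normal bundle, $\|\nabla S\|_\infty^2\le C\|S\|_\infty\|\nabla^2S\|_\infty$, with $C$ independent of the metric. This is Landau's inequality on $\mathbb R$, applied along geodesics in parallel frames.

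**(b)** If $r\le1$ and $r^{j+1}|\nabla^jA|\le C_j$ for all $j\ge0$, then $r^j|D^{j+1}F|\le C_j'$ for all $j\ge0$. This follows by differentiating $D^2F=A-gF$ and using the Weingarten formula.

**(c)** Let $G_\tau:\Sigma\to\mathbb R^{n+k+1}$ be a smooth family of immersions that converges uniformly as $\tau\to\infty$, with induced metrics $\hat g$. Suppose that for each $j\ge0$, $|D^{j+1}G|_{\hat g}$ is bounded and $|D^j\partial_\tau\hat g|_{\hat g}$ decays exponentially. Then $G_\tau$ converges smoothly to an immersion.

Indeed, metrics whose time derivative is integrable in sup norm, together with all its covariant derivatives, converge smoothly to a metric ([Ha, §14], [Br, Appendix A]). So $G_\tau$ is bounded in every $C^j$ norm of a fixed metric, and it converges smoothly by interpolation. The limit induces the limiting metric, so it is an immersion.

**The case $T=\infty$.** By (9) and (F4), each $|\nabla^jA|$ is bounded. By (a) and induction, each decays exponentially. So (b) and (c) apply to $G=F$ with $\tau=t$. The smooth limit has $A=0$, so it covers a totally geodesic $n$-sphere. Since $n\ge2$, it is an embedding.

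**The case $T<\infty$.** Put $r=\sqrt{2n(T-t)}$, $m(t)=\min p$ and $M(t)=\max p$.

*The rate of contraction.* By (2) and (3), $|Lp-2p^2|\le C(1+p)^{2-\sigma}$. So the locally Lipschitz functions $m$ and $M$ satisfy, almost everywhere,
$$
m'\ge2m^2-C(1+m)^{2-\sigma},\qquad M'\le2M^2+C(1+M)^{2-\sigma}.
$$
By Lemma 4, $m$ is unbounded. By the first inequality, it therefore increases to infinity near $T$. Integrating $(1/m)'$ and $(1/M)'$ from $t$ to $T$ gives, for $t$ near $T$,
$$
\frac1m\ge(T-t)(2-Cm^{-\sigma}),\qquad\frac1M\le(T-t)(2+Cm^{-\sigma}).
$$
Lemma 4 also gives $M/m=1+O(m^{-\sigma/2})$. Thus $2(T-t)p=1+O(m^{-\sigma/2})$, and with (2) we obtain
$$
r^2p=n+O(r^\sigma),\qquad r|\mathring A|+r^2|\nabla A|=O(r^\sigma).\tag{10}
$$
By (F4), each $r^{j+1}|\nabla^jA|$ is bounded. By (a) and induction, there are $\delta_j>0$ with
$$
r^{j+1}|\nabla^jA|=O(r^{\delta_j})\qquad(j\ge1).\tag{11}
$$

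*The rescaled metrics.* Let $G=(F-q)/r$ and $\tau=-\log r$. The induced metric $\hat g=r^{-2}g$ satisfies
$$
\partial_\tau\hat g=\tfrac2n\big((n-r^2p)\hat g-\mathring B\big).
$$
By (10) and (11), this tensor and all its covariant derivatives decay exponentially in $\tau$, measured in $\hat g$. By (b), the derivatives of $G$ are bounded.

*The rescaled maps.* Regard $H$ as a vector in $\mathbb R^{n+k+1}$. The component of $\partial_tH$ tangent to $\Sigma$ has norm at most $|H||\nabla H|$, and its component along $F$ has norm $|H|^2$. The remaining component is $\nabla_tH$. So (F2), (10) and (11) give, for some $\delta\in(0,1)$,
$$
\partial_tH=nr^{-2}H+O(r^{\delta-3}).
$$
Since $r'=-n/r$, this says that $\partial_t(rH)=O(r^{\delta-2})$. Integrating, $rH=V+O(r^\delta)$ for a map $V$ independent of time. Hence
$$
q-F=\int_t^TH\,dt'=\frac rnV+O(r^{1+\delta}),
$$
so $G\to-V/n$ uniformly.

By (c), $G$ converges smoothly to an immersion. By (10), the limit is totally umbilic, with mean curvature vector of length $n$. It therefore covers a round unit $n$-sphere, and since $n\ge2$ it is an embedding. This completes the proof of the Theorem. ∎
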